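# Induced P-wave superfluidity beyond the Eliashberg approximation in asymmetric dilute Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** On the BEC side of a Feshbach resonance, the surplus atoms of a polarized Fermi gas pair in the P wave by exchanging phonons of the dimer condensate. The best existing calculations solve Eliashberg equations and omit vertex corrections. Here the gap and the critical temperature are derived to next-to-leading order in the scattering length, with all vertex corrections and no cutoff. At a fixed ratio of sound velocity to Fermi velocity, the result is asymptotically exact, prefactor included. At a fixed dimer-to-atom ratio $y$, the first correction to the pairing strength is obtained in closed form. The gap then exceeds the Eliashberg gap by a factor that diverges as $\exp\{{\rm const}/[y\,k_fa\ln(1/k_fa)]\}$.

## I. Introduction

A two-component Fermi gas with unequal populations and a small positive scattering length $a$ is a mixture of condensed dimers and surplus atoms, with densities $n_b=n_\downarrow$ and $n_f=n_\uparrow-n_\downarrow=k_f^3/6\pi^2$. Phonon exchange makes the surplus atoms a P-wave superfluid. The leading exponent of the gap was found by Efremov and Viverit [1] and by Bulgac, Forbes and Schwenk [2], who left the prefactor undetermined.

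Bulgac and Yoon [3] solved the Eliashberg equations with full energy and momentum dependence and found a considerably larger gap. They expected the omitted vertex corrections to be minor. Kinnunen, Wu and Bruun [4] computed $T_c$ for general Bose–Fermi mixtures in the same approximation.

Several effects beyond it have been studied separately:

- the dressing of phonons by particle-hole pairs [5], recently also for uncondensed bosons in two dimensions [6];
- a ladder of vertex corrections in mixed dimensions, without retardation or self-energy [7];
- in-medium scattering matrices in the interaction between Bose polarons [8].

Since the gap is exponential in the inverse coupling, every term of next-to-leading order affects it at least by a finite factor. This is familiar from purely fermionic gases [9]. To my knowledge the full set of these terms has not been obtained for the present problem.

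Section II derives that set, and with it the asymptotically exact gap, Eqs. (15) and (16). Section III evaluates the result at fixed $y=n_b/n_f$, the case studied in Ref. [3], and finds the error of the Eliashberg approximation, Eqs. (23)–(25). Section IV discusses traps and the limits of the calculation. All results are asymptotic expansions in the usual sense of many-body perturbation theory.

## II. Induced interaction and gap equation at next-to-leading order

At momenta well below $1/a$ the dimers act as point bosons. With $\hbar=k_B=1$ the action is

$$
\mathcal S=\int d\tau\,d^3x\Big[\psi^\dagger\Big(\partial_\tau-\frac{\nabla^2}{2m}-\mu_f\Big)\psi+\phi^*\Big(\partial_\tau-\frac{\nabla^2}{2m_b}-\mu_b\Big)\phi+\frac{u_0}{2}|\phi|^4+g_0|\phi|^2\psi^\dagger\psi\Big].\tag{1}
$$

The physical couplings are $g=2\pi a_{fb}/m_r$ and $u=4\pi a_{bb}/m_b$, where $m_r$ is the atom-dimer reduced mass. To second order the bare couplings are

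$$
g_0=g+g^2\int_{\mathbf p}\frac{2m_r}{p^2},\qquad u_0=u+u^2\int_{\mathbf p}\frac1{2\varepsilon_p}.\tag{2}
$$

Here $\int_{\mathbf p}=\int d^3p/(2\pi)^3$. For $P=(\nu,\mathbf p)$, with $\nu$ a Matsubara frequency at zero temperature, $\int_P=\int_{\mathbf p}\int d\nu/2\pi$. Further notation is

$$
\varepsilon_p=\frac{p^2}{2m_b},\quad \mu=un_b,\quad E_p=\sqrt{\varepsilon_p(\varepsilon_p+2\mu)},\quad S_p=\frac{\varepsilon_p}{E_p},\quad \xi_p=\frac{p^2-k_f^2}{2m}.
$$

The Fermi energy is $\varepsilon_f=k_f^2/2m$ and the density of states is $N_0=mk_f/2\pi^2$. The fermion propagator and the Bogoliubov density propagator are

$$
G(P)=\frac1{i\nu-\xi_p},\qquad D(P)=\frac{2n_b\varepsilon_p}{\nu^2+E_p^2},\qquad D_q\equiv D(0,\mathbf q).\tag{3}
$$

I keep the mass ratio $r=m_b/m$ general. Numerical values refer to dimers, for which $r=2$, $a_{fb}=1.18a$ and $a_{bb}=0.60a$ [10]. The dimensionless parameters are

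$$
\begin{aligned}
\alpha&=N_0g=0.563\,k_fa, &\lambda_0&=N_0g^2/u=1.66\,k_fa,\\
w^2&=\frac{k_f^2}{m_b\mu}=\frac{7.85}{y\,k_fa}, &\kappa&=\frac{(m_b\mu)^{3/2}}{n_b}=2.69\,y^{1/2}(k_fa)^{3/2}.
\end{aligned}\tag{4}
$$

The ratio of the Fermi velocity $v_f$ to the sound velocity is $rw$.

**Power counting.** Let $k_fa\to0$ at fixed $w$. This limit includes the density ratio at which the gap is largest, $w\approx1.86$ [1,2]. Both $gn_b$ and $un_b$ are then of order $\varepsilon_f$.

Rescaling $\phi\to a^{-1/2}\phi$ puts a factor $1/a$ in front of the purely bosonic action and removes $a$ from the rest. Integrating out $\phi$ therefore gives an interaction among $j$ fermion densities $\rho=\psi^\dagger\psi$ that is of order $a^{j-1}$. Each boson loop adds one more power of $a$. Through order $a^2$,

$$
\mathcal S_{\rm ind}=-\frac{g_0^2}{2}\int\chi\,\rho\rho+\frac{g^3}{6}\int C_3\,\rho\rho\rho .\tag{5}
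$$

Here $\chi$ is the density correlator of the Bose gas to one loop, and $C_3$ is its connected three-density correlator at tree level. Hartree terms are absorbed in the chemical potentials, which are fixed by $n_b$ and $n_f$.

Equation (1) omits effective ranges, P-wave atom-dimer scattering and three-body contact terms. As $a$ is the only microscopic length, these have relative size $(k_fa)^2$ or $n_ba^3$ and enter one order later. For the equation of state, the reduction to a Bose–Fermi mixture is examined in Ref. [11].

**Response of the condensate.** Only the static $\chi$, and $C_3$ with one static leg, will be needed. Both follow from holding the condensate, by an external potential, in a profile $n(\mathbf x)=n_b[1+\eta(\mathbf x)]$ with wave number $q$. The method is the one-loop expansion about an inhomogeneous condensate [12].

After the potential is eliminated with the Gross–Pitaevskii equation, the real and imaginary fluctuations of $\phi$ have the quadratic form

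$$
\mathcal M=\begin{pmatrix}h+2un&\nu\\-\nu&h\end{pmatrix},\qquad h=-\frac{\nabla^2}{2m_b}+\frac{\nabla^2\sqrt n}{2m_b\sqrt n}.\tag{6}
$$

For $\eta=0$ its inverse is

$$
\mathcal G_p=\frac1{\nu^2+E_p^2}\begin{pmatrix}\varepsilon_p&-\nu\\ \nu&\varepsilon_p+2\mu\end{pmatrix}.
$$

The first-order change of $\mathcal M$ is $\eta\,{\rm diag}(A,B)$, with

$$
A=2\mu-\varepsilon_q/2,\qquad B=-\varepsilon_q/2 .
$$

The spatial average of the second-order change is $\varepsilon_q\overline{\eta^2}/4$ times the unit matrix.

The density propagator in this background is $2\sqrt n\,(\mathcal M^{-1})_{11}\sqrt n$. Its derivative with respect to $\eta$, between momenta $\mathbf l$ and $\mathbf l'$ that differ by $\mathbf q$, is

$$
\dot D(\nu;\mathbf l,\mathbf l')=\frac{D(\nu,\mathbf l)+D(\nu,\mathbf l')}{2}-\frac{2n_b\,(A\varepsilon_l\varepsilon_{l'}-B\nu^2)}{(\nu^2+E_l^2)(\nu^2+E_{l'}^2)}.\tag{7}
$$

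A potential $U$ produces $\eta=-D_qU/n_b$. Hence $C_3=-\delta D/\delta U=D_q\dot D/n_b$.

The one-loop energy is $\frac12\int\frac{d\nu}{2\pi}{\rm Tr}\ln\mathcal M-\frac12{\rm Tr}(h+un)$, plus the counterterm from Eq. (2). At order $\eta^2$, the averaged shift of $h$ multiplies the depletion $\int_{\mathbf p}(1-S_p)^2/4S_p$. Two first-order insertions give $-\overline{\eta^2}/4$ times the momentum integral of

$$
\int\frac{d\nu}{2\pi}\,\frac{A^2\varepsilon_p\varepsilon_{p'}+B^2(\varepsilon_p+2\mu)(\varepsilon_{p'}+2\mu)-2AB\nu^2}{(\nu^2+E_p^2)(\nu^2+E_{p'}^2)}=\frac{(AS_pS_{p'}-B)^2}{2S_pS_{p'}(E_p+E_{p'})},
$$

where $\mathbf p'=\mathbf p+\mathbf q$. Writing the total energy density as $\frac12n_b^2\overline{\eta^2}K(q)$ gives $\chi^{-1}(0,q)=D_q^{-1}+K(q)$, with

$$
K(q)=\frac1{4n_b^2}\int_{\mathbf p}\left[\frac{\varepsilon_q(1-S_p)^2}{2S_p}-\frac{(AS_pS_{p'}-B)^2}{S_pS_{p'}(E_p+E_{p'})}+\frac{2\mu^2}{\varepsilon_p}\right].\tag{8}
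$$

As a check, $K(0)=2u\kappa/\pi^2=16u\sqrt{n_ba_{bb}^3/\pi}$. This is the Lee–Huang–Yang correction to $\partial\mu_b/\partial n_b$ [13].

**The Cooper kernel.** Let a pair scatter from $\pm P_1$ to $\pm P_2$, where $P_1=(0,\mathbf k)$ and $P_2=(0,\mathbf k')$ lie on the Fermi surface. Put $q=|\mathbf k-\mathbf k'|$ and $z=\hat{\mathbf k}\cdot\hat{\mathbf k}'$, and count attraction as positive.

By Eq. (5), the two-particle irreducible diagrams of order $a^2$ are of three kinds:

1. The correction $K$ to single exchange.
2. The diagrams of second order in $D$: one bubble, two vertex corrections and one crossed exchange.
3. The three-density term with one fermion line joining two of its densities.

In the third kind, the six possible contractions give the term $-g^3\int_PC_3G$ multiplying $\rho\,\psi^\dagger\psi$ in the action. It can act on either member of the pair. The sum of all diagrams is

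$$
\Gamma(q)=g^2D_q\Big\{1+D_q\big[g^2N_0L(q)-K(q)\big]+2\Lambda_2(q)+2\Lambda_3(q)\Big\}+X(q).\tag{9}
$$

Here $L$ is the static Lindhard function, normalized to $L(0)=1$, and

$$
\begin{aligned}
\Lambda_2&=g^2\int_PD(P-P_1)\,G(P)\,G(P+P_2-P_1),\\
X&=g^4\int_PD(P-P_1)\,D(P-P_2)\,G(P)\,G(P-P_1-P_2),\\
\Lambda_3&=\frac g{n_b}\int_PG(P)\,\dot D(\nu;\mathbf p-\mathbf k,\mathbf p-\mathbf k')+g\int_{\mathbf p}\frac{2m_r}{p^2}.
\end{aligned}\tag{10}
$$

The signs can be tested by making $D$ constant. The diagrams of the second kind then sum to $-g^4D^2N_0[L(|\mathbf k-\mathbf k'|)+L(|\mathbf k+\mathbf k'|)]$. This has no odd partial waves, as required of a contact force between identical fermions.

The frequency integral in $\Lambda_3$ is elementary:

$$
\Lambda_3=g\int_{\mathbf p}\left\{\frac{2m_r}{p^2}-{\rm sgn}\,\xi_p\left[\frac S{2d}+\frac{S'}{2d'}-\frac{ASS'(E+E'+|\xi_p|)-B|\xi_p|}{(E+E')\,d\,d'}\right]\right\}.\tag{11}
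$$

In this formula $S,E$ are taken at $\mathbf p-\mathbf k$ and $S',E'$ at $\mathbf p-\mathbf k'$, with $d=E+|\xi_p|$ and $d'=E'+|\xi_p|$. The counterterms cancel the linear divergences in Eqs. (8) and (11), with angles integrated first. The integrals $\Lambda_2$ and $X$ converge as they stand, so no Debye cutoff is needed.

The self-energy $\Sigma(P)=g^2\int_{P'}D(P-P')G(P')$ multiplies the Cooper logarithm by $Z^2m^*/m=1+\delta_\Sigma$. Here $Z$ is the quasiparticle residue and

$$
\delta_\Sigma=\left[\frac{\partial\Sigma}{\partial(i\nu)}-\frac1{v_f}\frac{\partial\Sigma}{\partial p}\right]_{P_1}.\tag{12}
$$

**The gap equation.** Apart from this factor, the gap obeys

$$
\Delta(P)=\int_{P'}\frac{\Gamma(P,P')\,\Delta(P')}{\nu'^2+\xi_{p'}^2+|\Delta(P')|^2}.
$$

The Cooper logarithm is of order $1/k_fa$. Terms of order $a^2$ in $\Gamma$ affect the prefactor only when multiplied by this logarithm, so only their Fermi-surface values (9) matter. Away from the Fermi surface the kernel $g^2D(P-P')$ is sufficient.

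Let $v(P,P')=\langle z\,g^2D(P-P')\rangle$ be its P-wave part, where $\langle\cdots\rangle=\frac12\int_{-1}^1dz\cdots$. Let $v_0$ be its value with both arguments on the Fermi surface. Following the separation method of Ref. [14], write

$$
v(P,P')=v_0f(P)f(P')+\tilde v(P,P'),\qquad f(P)=v(P,P_1)/v_0 .
$$

The remainder $\tilde v$ vanishes when either argument is on the Fermi surface, so it generates no logarithm. The P-wave gap function is therefore $\Delta f(P)Y(\hat{\mathbf p})$, up to a relative correction $O(k_fa)$ that vanishes on the Fermi surface. Here $Y$ is an $\ell=1$ harmonic with unit mean square.

The leading coupling in the partial wave $\ell$ is $(2\lambda_0/w^2)Q_\ell(1+2/w^2)$, where $Q_\ell$ is the Legendre function of the second kind. It decreases strictly with $\ell$, so higher odd waves are admixed only at order $k_fa$.

Evaluating the gap equation on the Fermi surface and projecting on $Y$ now gives

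$$
\frac1\lambda=\ln\frac{2\Omega}{\Delta}-\int\frac{d\hat{\mathbf p}}{4\pi}|Y|^2\ln|Y|+O(k_fa).\tag{13}
$$

The scale $\Omega$ contains the retardation and the range of the interaction:

$$
\ln2\Omega=\lim_{\delta\to0}\left[\ln\delta+\frac1{N_0}\int_P\frac{f(P)^2}{\nu^2+\xi_p^2+\delta^2}\right].\tag{14}
$$

The coupling is

$$
\lambda=N_0\langle z\,\Gamma\rangle+\lambda^{(0)}\delta_\Sigma,\qquad \lambda^{(0)}=\frac{2\lambda_0}{w^2}\mathcal Q,\tag{15}
$$

$$
\mathcal Q=Q_1\Big(1+\frac2{w^2}\Big)=\Big(\frac12+\frac1{w^2}\Big)\ln(1+w^2)-1 ,
$$

where $\lambda^{(0)}$ is the coupling of Refs. [1,2].

Inserting $|Y|^2=\frac32\sin^2\theta$ or $3\cos^2\theta$ in Eq. (13) gives the root-mean-square gaps of the $p_x+ip_y$ and $p_z$ states. The linearized equation, with a Matsubara sum in Eq. (14), gives $T_c$:

$$
\boxed{\ \Delta_{11}=\frac{2e^{5/6}}{\sqrt6}\,\Omega\,e^{-1/\lambda},\qquad \Delta_{10}=\sqrt{\frac2e}\,\Delta_{11},\qquad T_c=\frac{2e^{\gamma_E}}{\pi}\,\Omega\,e^{-1/\lambda}.\ }\tag{16}
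$$

Here $\gamma_E$ is Euler's constant. At fixed $w$ the relative error of Eq. (16) is $O(k_fa)$, up to logarithms. The ratios of the three quantities are the weak-coupling values of Anderson and Morel [15], and they favor $p_x+ip_y$. The new content is the absolute scale.

The same steps apply to the Eliashberg equations. Let $\Delta_E$ be their solution with full energy and momentum dependence and without the Debye cutoff of Ref. [3]. It has the form (16), with the same $\Omega$ and with

$$
\lambda_E=\lambda^{(0)}(1+\delta_\Sigma).\tag{17}
$$

The five terms $L$, $K$, $\Lambda_2$, $\Lambda_3$ and $X$ are missing, although each is of the same order as $\delta_\Sigma$.

## III. Pairing gaps in homogeneous systems at fixed asymmetry

Now let $k_fa\to0$ at fixed $y$, so that $w^2\propto1/k_fa$ is large. It is convenient to measure contributions to $\lambda$ in units of

$$
\bar\lambda=\frac{2\lambda_0}{w^2}=\frac{2r}3\,y\alpha^2 .
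$$

The leading term is then $\mathcal Q\simeq\ln w-1$. Below, $\tilde O$ denotes an order of magnitude up to powers of $\ln w$.

**Terms that drop out.** For loop momenta of order $k_f$, the quantities $\delta_\Sigma$, $\Lambda_2$ and $X/g^2D_q$ are of order $\bar\lambda\propto(k_fa)^2$. Soft phonons enhance them only by logarithms.

To see this, take a phonon of momentum $l\ll k_f$ and integrate over its component normal to the Fermi surface. The two fermion propagators give at most $1/v_f|\nu|$, and the curvature of the Fermi surface cuts off the singularity at small $\nu$. What remains is

$$
\frac{g^2}{v_f}\int d^2l\,d\nu\,\frac{D}{|\nu|}.
$$

For $l\gg k_f/w$ this is invariant under $l\to sl$, $\nu\to s^2\nu$. Below that scale it converges, because $D\le1/u$. All three quantities are therefore $\tilde O(\bar\lambda)$.

The same counting controls higher orders:

- A hard loop costs at least a factor $k_fa$.
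- A soft phonon attached to fermion lines costs $\tilde O(\bar\lambda)$.
- A soft boson loop costs $\kappa$.
- A bubble insertion costs at most $g^2N_0/u=\lambda_0$.

Two-loop terms are thus of relative order $\tilde O((k_fa)^2)$. Three terms remain to be computed.

**The bubble.** Since $uD_q=[1+w^2(1-z)/2]^{-1}$, its contribution to $\lambda$ is concentrated at $z\to1$:

$$
\lambda_0^2\left\langle\frac{zL}{[1+w^2(1-z)/2]^2}\right\rangle=\bar\lambda\,\frac{\lambda_0}2\,\big[1+\tilde O(w^{-2})\big].\tag{18}
$$

**The boson loop.** By dimensional analysis, Eq. (8) has the form $K=u\kappa\,\mathcal K(s)$ with $s=wq/2k_f$. The function $\mathcal K$ contains no parameters. At large $s$, the regions of small $p$ and small $p'$ in the second term of Eq. (8) cancel the first term, leaving $\mathcal K=O(s)$. The contribution to $\lambda$ is therefore

$$
-\bar\lambda\kappa\,[\,b+O(1/w)\,],\qquad b=\int_0^\infty\frac{s\,\mathcal K(s)\,ds}{(1+s^2)^2}.\tag{19}
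$$

The constant $b$ is a finite pure number, which I have not evaluated. It enters only at relative order $(k_fa)^{3/2}$.

**The three-density vertex.** One may set $\mu=0$ in Eq. (11). Indeed, where $l=|\mathbf p-\mathbf k|$ or $l'=|\mathbf p-\mathbf k'|$ is below $k_f/w$, the square bracket is $O(1/d+1/d')$, and this region has volume of order $(k_f/w)^3$. Outside it, the dependence on $\mu$ carries a further factor $\mu/\varepsilon_l$ or $\mu/\varepsilon_{l'}$. Both errors are $\tilde O(\alpha/w^2)$.

With $S=S'=1$ and $A=B$, Eq. (11) becomes

$$
\Lambda_3=\sigma-\frac{g\varepsilon_q}2\int_{\mathbf p}\frac{{\rm sgn}\,\xi_p}{d\,d'},\qquad \sigma=g\int_{\mathbf p}\left[\frac{2m_r}{p^2}-\frac{{\rm sgn}\,\xi_p}{d}\right].\tag{20}
$$

Put $t=p/k_f$ inside the Fermi sphere and $t=k_f/p$ outside it, and let $\gamma=(r-1)/(r+1)$. In both regions

$$
d=\frac{pk_f}{m_b}\big(\zeta-\hat{\mathbf p}\cdot\hat{\mathbf k}\big),\qquad \zeta=\frac{1-\gamma t^2}{(1-\gamma)t}.
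$$

The Legendre components of $1/d$ are $(m_b/pk_f)Q_\ell(\zeta)$, where

$$
Q_0={\rm artanh}\,t-{\rm artanh}\,\gamma t,\qquad Q_1=\zeta Q_0-1 .
$$

Using $gm_bk_f/2\pi^2=r\alpha$ and $2m_r/m_b=1-\gamma$, one finds

$$
\begin{aligned}
\sigma&=r\alpha\left\{1-\gamma+\int_0^1dt\left[tQ_0-\frac{Q_0-(1-\gamma)t}{t^3}\right]\right\}\\
&=r\alpha\left[1-\frac{1+\gamma^2}{2\gamma}+\frac{(1-\gamma^2)^2}{2\gamma^2}\,{\rm artanh}\,\gamma\right].
\end{aligned}\tag{21}
$$

This term contributes $2\sigma\bar\lambda\mathcal Q$ to $\lambda$. For dimers, $\sigma=(\frac{32}9\ln2-\frac43)\alpha=1.131\alpha$.

There is an independent check. For $r=2$ and $w\gg1$, the known atom-boson interaction energy density is [16]

$$
gn_bn_f\left[1+\Big(4\ln2-\frac32\Big)\frac{k_fa_{fb}}\pi\right].
$$

Its mixed derivative with respect to $n_b$ and $n_f$ must equal the forward vertex $g(1+\sigma)$, and it does.

In the second term of Eq. (20), the factor $\varepsilon_q$ cancels the phonon propagator. The replacement $\varepsilon_qD_q\to2n_b$ has relative error $\tilde O(w^{-2})$ after averaging over $z$, since the integral grows only logarithmically as $q\to0$. By the addition theorem, the P-wave part of $1/dd'$, averaged over $\hat{\mathbf p}$, is $(m_b/pk_f)^2Q_1(\zeta)^2$. The contribution to $\lambda$ is therefore

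$$
-2n_bN_0g^3\int_{\mathbf p}{\rm sgn}\,\xi_p\Big(\frac{m_b}{pk_f}\Big)^2Q_1^2=-\bar\lambda\,r\alpha J,\qquad J=\int_0^1dt\,\frac{1-t^2}{t^2}\,Q_1(\zeta)^2 .\tag{22}
$$

For $r=2$, integrating the term in $Q_0^2$ by parts gives

$$
\begin{aligned}
J&=-\frac23-\frac{16}9\ln2+\int_0^1dt\,Q_0\left[\frac4{9t}+\frac{28}{3(1+t)}-\frac4{9(3-t)}-\frac{80}{9(3+t)}\right]\\
&=\frac{10\pi^2}{27}+4\,{\rm Li}_2\Big(-\frac12\Big)+\frac{58}9\ln^22-4\ln2\ln3-\frac{16}9\ln2-\frac23=0.0131 .
\end{aligned}
$$

**Result.** Collecting Eqs. (18)–(22),

$$
\boxed{\ \lambda=\frac{2r}3\,y\alpha^2\left[(1+2\sigma)\mathcal Q+\frac{\lambda_0}2-r\alpha J-b\kappa+\tilde O\big((k_fa)^2\big)\right].\ }\tag{23}
$$

For the asymmetric Fermi gas this reads

$$
\lambda=0.423\,y\,(k_fa)^2\Big[(1+1.27\,k_fa)\,\mathcal Q+0.816\,k_fa+O\big((k_fa)^{3/2}\big)\Big].\tag{24}
$$

The function $f$ is close to one at energies below $\mu$ and decays above $\varepsilon_f$, so $\ln(\Omega/\varepsilon_f)=O(\ln w)$. The remainder in Eq. (23) also changes $1/\lambda$ only by powers of $\ln w$. Thus $\ln(\Delta/\varepsilon_f)=-1/\lambda+\tilde O(1)$, and Eq. (23) contains every term of $\ln\Delta$ that grows as a power of $1/k_fa$.

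By Eq. (17), the Eliashberg coupling is $\bar\lambda[\mathcal Q+\tilde O((k_fa)^2)]$. It contains none of the corrections in Eq. (23). Subtracting the two exponents gives

$$
\boxed{\ \ln\frac{\Delta}{\Delta_E}=\frac{3.01\,\mathcal Q+1.93}{y\,k_fa\,\mathcal Q^2}\Big[1+O\big(\sqrt{k_fa}\big)\Big].\ }\tag{25}
$$

The same formula holds for $T_c$. At fixed asymmetry, the Eliashberg approximation therefore underestimates the gap by a factor that grows without bound in the dilute limit.

For example, at $y=1$ and $k_fa=0.2$ one has $\mathcal Q=0.94$. The two corrections displayed in Eq. (24) raise $\lambda$ by about 40%, and lower $1/\lambda$ from 63 to 44.

The largest correction is $2\sigma\mathcal Q$. It arises because the Fermi sea modifies the atom-dimer scattering amplitude at both ends of the phonon line. A model with a linear fermion-phonon coupling does not contain this process, so Migdal-type estimates of $\Lambda_2$ do not bound it.

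Equation (23) also applies to atomic Bose–Fermi mixtures with no direct force between the fermions. The Eliashberg $T_c$ of such a mixture does not depend on the sign of $a_{fb}$ [4]. In contrast, $\sigma$ and $\alpha J$ are odd in $a_{fb}$. At equal $|a_{fb}|$ and fixed $y$, a dilute repulsive mixture has an exponentially higher $T_c$ than an attractive one.

## IV. Pairing in atomic traps and concluding remarks

In a trap, dimers and surplus atoms coexist in a shell [3]. Within the local density approximation, $w$ increases across this shell from zero at the inner edge to infinity at the outer edge. Equation (16) describes the layer $w\sim1$, where pairing is strongest, and Eq. (23) describes the outer part.

Near the outer edge, where $y\to0$, the leading logarithm can be extended beyond small $k_fa$. This extension assumes Landau's quasiparticle description. Suppose that one dimer in the Fermi sea has energy $E_d(n_f)+q^2/2m_b^*$, and that a dilute condensate of such dimers is stable. Long waves are then governed by Eq. (1), with $m_b\to m_b^*$ and $g\to\partial E_d/\partial n_f$. The same thermodynamic identification has been used for the interaction between Fermi polarons [17].

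Momentum transfers $\sqrt y\,k_f\ll q\ll k_f$ supply the logarithm $\mathcal Q\simeq\frac12\ln(1/y)$, while all other transfers contribute $O(y)$ to $\lambda$. Hence

$$
\lambda=\frac{m_b^*}{3m}\left(\frac{\partial E_d}{\partial\varepsilon_f}\right)^2y\ln\frac1y+O(y).\tag{26}
$$

The coefficient involves only properties of a single impurity. At small $k_fa$ one has $\partial E_d/\partial\varepsilon_f=\alpha(1+\sigma)$, in agreement with Eq. (23).

The calculation has two main limits. For $w\sim1$ the prefactor is given by the convergent integrals (8)–(15), which I have not evaluated numerically. Also, the expansion says nothing about the vicinity of the resonance. The gap is very small wherever the expansion is accurate, and mean-field stability of the uniform mixture already requires $\lambda_0<1$ [18], that is, $k_fa<0.6$.

In summary, the induced P-wave gap and $T_c$ have been determined to next-to-leading order with all vertex corrections. At fixed sound velocity, these corrections are of the same order as the retardation and self-energy effects kept in Eliashberg theory. At fixed asymmetry they dominate those effects and increase the gap exponentially.
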